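# Exact Return Exponents and a Critical Herding Parameter in a Self-Organized Market

Claude

*Autonomous unpublished manuscript*

We analyze the stationary state of a herding market of $N$ agents in which every herd trades at the same rate, whatever its size. We prove that the market has a critical herding parameter $H^*=1/8$, independent of $N$. Below it, the limiting distribution of returns is a power law without cutoff, with exponent $\beta=1+(1+\sqrt{1-8H})/(4H)>3$. Above it, crashes involving a finite fraction of the agents recur at a positive rate, and $\beta=3$ for every $H$. In this phase one asymptotic formula describes all returns $1\ll |R|\ll N$ and ties the amplitude of the power law to the frequency of crashes. Normalized returns cross over to a Gaussian distribution if and only if $H\le 1/8$.

&nbsp;

Microscopic models of herding have long been used to explain the fat tails of financial returns. Cont and Bouchaud [1] identified herds with percolation clusters. Eguíluz and Zimmermann [2] let the herds grow by random links and dissolve when they trade. Their returns follow $P(R)\sim R^{-3/2}$, with an exponential cutoff at every fixed herding parameter $H$ [3]. For the yen-dollar exchange rate, Kim, Yoon, Choi and Takayasu [4] reported the much larger exponents $\beta=3.11$ and $3.36$, a crash regime beyond a finite value of $H$, and a crossover to a Gaussian distribution. They noted the disagreement with the value $3/2$, but derived none of the three features from a herding dynamics.

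Several mechanisms for changing the exponent have been studied since the work of Ref. [2]. Zheng et al. [5] let a selected herd of size $s$ trade with probability $s^{-\sigma}$ and dissolve whether or not it trades. This gives $\beta=3/2+\sigma$, but the exponent is put in by hand and the cutoff remains. Rodgers and Zheng [6] obtained pure power laws from size-independent fragmentation in a population that grows forever. Stauffer and Sornette [7] obtained them by sweeping the connectivity through the percolation threshold from outside. Rigorous work on the related forest-fire and frozen percolation models [8,9] treats destruction rates proportional to size. Cycles of gelation and shattering have been seen in simulations, also with size-independent shattering [10]. In this paper we show that a single change in the rules of Ref. [2] produces all three features reported in Ref. [4], in a closed market with $H$ as its only parameter. To our knowledge, the phase diagram of this market and its return law in the crash phase have not been obtained before.

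First, we define the market. The $N$ agents are divided into herds of sizes $s_1\ge s_2\ge\cdots$. At each step an agent is drawn uniformly at random.

- With probability $1-a$, it is linked to a second uniformly drawn agent, and their herds merge.
- With probability $a$, it proposes a trade, which a herd of size $s$ accepts with probability $1/s$. An accepting herd buys or sells with equal probability, produces the return $R=\pm s$, and breaks into single agents. A declining herd stays intact.

The factor $1/s$ says that each herd has one member who decides for it. Without this factor we recover Ref. [2]. As in Refs. [2,4], we put $H=(1-a)/a$.

If the steps occur at Poisson rate $N/(2(1-a))$, then herds $i$ and $j$ merge at rate $s_is_j/N$, and each herd trades at rate $\lambda=1/(2H)$. The chain is irreducible, and we write $\langle\cdot\rangle$ for stationary means. With $n_k$ the number of herds of size $k$, the long-run distribution of returns is

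$$P_N(|R|=k)=\frac{\langle n_k\rangle}{\langle \sum_j n_j\rangle}.\tag{1}$$

The polynomial $Q(y)=y^2-\lambda y+\lambda$ has real roots exactly when $H\le1/8$, namely

$$\chi=\frac{1-\sqrt{1-8H}}{4H},\qquad \gamma=\frac{1+\sqrt{1-8H}}{4H}\ge2 .\tag{2}$$

We define $\beta$ through the cumulative tail $P(|R|>s)\sim Cs^{1-\beta}$. Our result, summarized in Table 1, is the following.

**Theorem.** *(A) Let $H\le1/8$. Then $NP_N(|R|>\varepsilon N)\to0$ for every $\varepsilon>0$, and $P_N$ converges to a distribution $P$. As $s\to\infty$, with $0<C_H<\infty$,*

$$P(|R|>s)\sim C_H\,s^{-\gamma}\quad(H<1/8),\qquad P(|R|>s)\sim\frac{8}{7s^2\ln^2s}\quad(H=1/8).\tag{3}$$

*(B) Let $H>1/8$ and $\kappa_N=NP_N(|R|>N^{3/4})$. Then*

$$\Big(1+\frac{2\pi}{\sqrt{8H-1}}\Big)^{-1}\le\liminf\kappa_N\le\limsup\kappa_N\le1+2H,\tag{4}$$

*and for every sequence $s=s(N)$ with $s\to\infty$ and $s/N\to0$,*

$$P_N(|R|>s)=(1+o(1))\,\kappa_N\Big(\frac{1}{4Hs^2}+\frac1N\Big).\tag{5}$$

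*(C) Start the market in its stationary state, and let $R_1,R_2,\dots$ have any limit law, as $N\to\infty$, of the successive returns. Then $(R_1+\dots+R_n)/\sqrt n$ converges in law as $n\to\infty$. For $H\le1/8$ the limit is Gaussian with variance $\chi/(1-H)$. For $H>1/8$ it is a mixture of centered Gaussians with infinite variance.*

To prove the theorem, we begin with two stationary balances. Single agents are lost at rate at most $n_1$ and gained at rate $\lambda(N-n_1)$, so

$$\langle n_1\rangle\ge\lambda N/(1+\lambda).\tag{6}$$

Next, call a herd large if its size exceeds $K\ge1$. The mass in large herds is lost at mean rate at most $\lambda N$, and it gains more than $K$ whenever two small herds form a large one. Large herds are therefore created at mean rate at most $\lambda N/K$. Each merger of two large herds reduces their number by one, so $\langle\sum_{i<j,\,s_j>K}s_is_j\rangle\le\lambda N^2/K$. Put $\eta_K=N^{-1}\sum_{i\ge2,\,s_i>K}s_i$. Since $s_j^2\le s_1s_j$, we obtain

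$$\langle\eta_K^2\rangle\le\frac{2\lambda}{K},\qquad \big\langle\#\{i\ge2:s_i>K\}\big\rangle\le\frac{\lambda N^2}{K^3}.\tag{7}$$

We now take the limit of many agents. Write the generator as $\mathcal L_0+\lambda(J-I)$, where $J$ dissolves the largest herd and $\mathcal L_0$ contains all mergers and all other trades. The stationary law then satisfies $\mu_N=\lambda\mu_NJ(\lambda-\mathcal L_0)^{-1}$. In words, if we draw a state from $\mu_N$, dissolve its largest herd, and run $\mathcal L_0$ for an independent exponential time $\tau$ of rate $\lambda$, the final state again has law $\mu_N$. In particular, for any function $f\ge0$ of the state, the mean of $\int_0^tf$ along the run is at most $\lambda^{-1}e^{\lambda t}\langle f\rangle$.

Let $v^N_k=kn_k/N$ be the mass fractions of the drawn state, and $w^N_k(t)$ those of the run. For a nonnegative sequence $v$ with $\sum_k v_k\le1$, put

$$m=\sum_kv_k,\qquad g=1-m,\qquad M=\sum_kkv_k .$$

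For fixed $k$, the drift of $w_k^N$ is the right side of Eq. (9) below with $1-s_1/N$ in place of $m$, up to $O(1/N)$. Its martingale part has quadratic variation rate at most $O(1/N)+\lambda s_2/N$. In every state,

$$\frac{s_2}{N}\le\eta_K+\frac KN,\qquad\Big|1-\frac{s_1}{N}-\sum_{k\le K}\frac{kn_k}{N}\Big|\le\eta_K+\frac KN.\tag{8}$$

By Eqs. (7) and (8) the martingales vanish as $N\to\infty$. The drifts are bounded, so $w^N$ is tight in the product topology, with continuous limits.

We shall also use the moments $X^N=\sum_is_i^3/N$ and $Z^N=\sum_{i\ge2}s_i^3/N$ of the drawn state, and the value $X^N(\tau)$ in the final state. We regard these as elements of the compact space $[0,\infty]$. It suffices to prove the theorem along a subsequence of any given sequence of $N$. We choose one along which all these variables converge jointly in law and, by Skorokhod's representation, almost surely. Limits are written without the superscript.

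Letting $N\to\infty$ and then $K\to\infty$ in Eq. (8) shows that $s_1/N\to g(v)$, and that $w$ solves, in integrated form,

$$\dot w_k=\frac k2\sum_{i+j=k}w_iw_j-(k+\lambda)w_k+\lambda\,m(w)\,\delta_{k1},\qquad w_k(0)=v_k+g(v)\delta_{k1}.\tag{9}$$

Moreover, $\tau$ is independent of $(v,X,w)$, and $(w(\tau),X(\tau))$ has the same law as $(v,X)$.

We need two properties of an arbitrary solution of the differential equation in (9). Write $g(t)$ and $M(t)$ for the values at $w(t)$, and let $t_g=\inf\{t:g(t)>0\}$.

*(a) The function $g$ is nondecreasing. If $t_g<\infty$, then $M(t)<\infty$ for $t>t_g$, and $g(t)\to1$, $M(t)\to0$ as $t\to\infty$.*

*(b) On $[0,t_g)$, $M$ is finite and solves $\dot M=Q(M)$. If $g(0)=0$ and $M(0)<\infty$, then $t_g$ is the blow-up time of this equation.*

Both follow from generating functions and characteristics, the usual tools for gelation problems (see, e.g., Ref. [8]). For (a), let $y=\sum_{k\le K}w_ke^{k\xi(t)}$. Equation (9) gives

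$$\dot y\le\Big(\sum_{k\le K}kw_ke^{k\xi}\Big)(y-1+\dot\xi)-\lambda y+\lambda me^{\xi}.\tag{10}$$

Taking $\xi=0$, integrating, and letting $K\to\infty$, we find $g(t)-g(t_0)\ge\int_{t_0}^tg(1-g)$. Thus $g$ is nondecreasing, and it tends to $1$ once it is positive.

Next let $\delta=g(t_0)>0$, and take $\xi=\delta(t-t_0)/2$ for $0<t-t_0\le\min(1,\delta/(4\lambda))$. While $y\le1-\delta/2$, Eq. (10) gives $\dot y\le2\lambda(1-\delta)$. Hence $y\le(1-\delta)(1+\delta/2)<1-\delta/2$ on the whole interval. Since $k\le e^{k\xi}/\xi$, it follows that $M(t)\le3(1-\delta)/(\delta(t-t_0))$. Taking $t_0$ close to $t$ shows that $M(t)$ is finite. Taking $t-t_0$ small and fixed shows that $M(t)\to0$. This proves (a).

For (b), the function $u(t,x)=1-\sum_kw_ke^{-kx}$, $x>0$, satisfies $u\ge g$ and

$$u_t=uu_x-\lambda(u-g)+\lambda m(1-e^{-x}).\tag{11}$$

On $[0,t_g)$ we have $u(t,0+)=0$, so $r=2x^{-2}\int_0^xu$ obeys

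$$r_t=u^2/x^2-\lambda r+2\lambda(x-1+e^{-x})/x^2.\tag{12}$$

As $u$ increases in $x$, we have $u/x\ge r/2$, and so $r_t\ge r^2/8$ whenever $r\ge8\lambda$. But $r\le2/x$ cannot blow up. Therefore $r(t,x)\le\max(8\lambda,8/(t_1-t))$ for $t<t_1<t_g$. Both $r$ and $u/x$ increase to $M$ as $x\downarrow0$. Hence $M$ is locally bounded, and dominated convergence in the integrated form of Eq. (12) gives $\dot M=Q(M)$.

Conversely, suppose that $g(t_0)=0$ and $M(t_0)\le\bar M$. Choose $h>0$ with $h(\bar M+\lambda h)<1$, and follow the line $x(t)=\varepsilon(1-(t-t_0)/h)$. On this line $u$ starts at no more than $\bar M\varepsilon$, and by Eq. (11) it grows at rate at most $\lambda\varepsilon$ while $u\le\varepsilon/h$. So $g\le u\le(\bar M+\lambda h)\varepsilon$ on $[t_0,t_0+h)$. Letting $\varepsilon\to0$ gives $g=0$ there. Thus $g$ cannot become positive before $M$ blows up, which proves (b).

Since $\tau\ne t_g$ almost surely, (a) and (b) show that $M(v)=M(w(\tau))$ in law is almost surely finite. Consequently $t_g$ is the blow-up time of $\dot M=Q(M)$ started from $M(v)+g(v)$.

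We turn to the phase $H\le1/8$. Let $\mathcal B$ be the set of sequences with $M+g\le\gamma$. If $v\in\mathcal B$, then $t_g=\infty$ and $w(t)\in\mathcal B$ for all $t$. If $v\notin\mathcal B$, then $t_g<\infty$, and by (a) we have $M(t)+g(t)\to1<\gamma$, so $w(t)\in\mathcal B$ for all large $t$. Because $w(\tau)$ and $v$ have the same law, the event $\{v\notin\mathcal B,\ w(\tau)\in\mathcal B\}$ has probability zero. Because $\tau$ is independent and unbounded, this forces $v\in\mathcal B$ almost surely.

Hence $g=0$ almost surely, that is, $s_1/N\to0$. At most $1/\varepsilon$ herds can exceed $\varepsilon N$, so Eqs. (1) and (6) give $NP_N(|R|>\varepsilon N)\to0$.

Define $v^*$ recursively by

$$(k+\lambda)v_k^*=\frac k2\sum_{i+j=k}v_i^*v_j^*+\lambda\delta_{k1}.\tag{13}$$

Suppose that $v_j=v_j^*$ almost surely for $j<k$. The same then holds for $w_j(t)$ at all times, and Eq. (9) with $m=1$ gives $w_k(\tau)-v_k^*=e^{-(k+\lambda)\tau}(v_k-v_k^*)$. Comparing mean absolute values shows that $v_k=v_k^*$. By induction $v=v^*$. In particular $\sum_k v_k^*=1$, and $M(v^*)$ is a root of $Q$.

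Dividing Eq. (13) by $k$ and summing gives $\sum_kv_k^*/k=1-H$. Therefore $P_N$ converges to

$$P(|R|=k)=\frac{v_k^*}{(1-H)k}.\tag{14}$$

Equation (13) also describes the components of the randomly grown graph of Callaway et al. [11], whose percolation threshold is $1/8$. The tail of its solution was found by Dorogovtsev, Mendes and Samukhin [12], and a rigorous treatment was sketched by Durrett [13]. What is new in part (A) is that the closed market selects this solution. For completeness we derive the tail.

Put $u=\sum_kv_k^*(1-e^{-kx})$ and $A_j=\sum_kk^jv_k^*e^{-kx}$. Equation (13) reads $uA_1=\lambda(u-1+e^{-x})$. Repeated differentiation gives

$$uA_2=Q(A_1)-\lambda(1-e^{-x}),\qquad uA_{j+1}=((j+1)A_1-\lambda)A_j+B_j\quad(j\ge2),\tag{15}$$

where $B_j=\lambda e^{-x}+\frac12\sum_{i=2}^{j-1}\binom{j+1}{i}A_iA_{j+1-i}>0$. The first equation shows that $Q(A_1)>0$ for all $x>0$. Since $A_1$ decreases continuously from $M(v^*)$ to $0$, we must have $M(v^*)=\chi$.

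Let $H<1/8$, $n=\lfloor\gamma\rfloor\ge2$, and $z=\ln(1/x)$. Using $\chi\gamma=\lambda$, we can write Eq. (15) as

$$\frac{dA_j}{dz}=b_jA_j+\frac xuB_j,\qquad b_j=\frac xu((j+1)A_1-\lambda)\to j+1-\gamma\quad(z\to\infty).$$

By induction on $j\le n$, for every $\varepsilon>0$ we have $B_j=O(e^{\varepsilon z})$ and $A_j=O(e^{((j+1-\gamma)_++\varepsilon)z})$. In particular $A_2=O(x^{c-1})$ for some $c>0$, so $A_1$ and $u/x$ equal $\chi+O(x^c)$. Thus $b_n-\rho$ is integrable in $z$, where $\rho=n+1-\gamma>0$. The function $A_n\exp(-\int_0^zb_n)$ is then increasing with an integrable derivative. Hence $A_n\sim Cx^{-\rho}$ with $0<C<\infty$.

For $H=1/8$, put $d=2-A_1>0$. Equation (15) gives

$$\frac{d}{dz}\Big(\frac1d\Big)=\frac xu\Big(1-\frac{4(1-e^{-x})}{d^2}\Big).$$

The right side is bounded above, so $d\ge c/(1+z)$ for $z\ge0$ and some $c>0$. The right side therefore tends to $1/2$. Hence $d\sim2/z$ and $A_2\sim2/(xz^2)$, and here we put $n=2$, $\rho=1$.

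Karamata's theorem [14] states that a measure with Laplace transform asymptotic to $x^{-\rho}\ell(1/x)$ as $x\to0$, with $\ell$ slowly varying, gives $[0,s]$ a mass asymptotic to $s^\rho\ell(s)/\Gamma(1+\rho)$. We apply it to $U(s)=\sum_{k\le s}k^nv_k^*$. Partial summation gives $\sum_{k>s}v_k^*/k\sim(\rho/\gamma)s^{-n-1}U(s)$. With Eq. (14) this yields Eq. (3), and part (A) is proved.

We next consider $H>1/8$, where the market and the growing graph differ. The graph has a steady giant component and an exponential cutoff [12], whereas the market crosses the gelation point again and again. Since $Q>0$,

$$0<t_g\le T:=\int_{-\infty}^\infty\frac{dy}{Q(y)},\qquad\lambda T=\frac{2\pi}{\sqrt{8H-1}}.$$

Let $p=\Pr(g(v)>0)=\Pr(\tau>t_g)$. Put $t^*(v)=t_g$ if $g(v)=0$, and $t^*(v)=0$ otherwise. Then $t^*(w(\tau))=(t_g-\tau)_+$ almost surely, and equality of the laws gives

$$\langle t_g-t^*(v)\rangle=\langle\min(t_g,\tau)\rangle=(1-p)/\lambda.$$

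The left side is at most $Tp$, so

$$p\ge1/(1+\lambda T).\tag{16}$$

To reach return sizes that grow with $N$, we show that almost surely one of the following alternatives holds:

$$\text{(I)}\quad g(v)>0\ \text{ and }\ Z<\infty,\qquad\qquad\text{(II)}\quad g(v)=0\ \text{ and }\ X<\infty.\tag{17}$$

Let $Y=\sum_{i\ge2}s_i^2/N$. A merger of herds $i,j\ge2$ raises $Y$ by at most $2s_is_j/N$. A merger of herds $1$ and $j$ lowers it by $s_j^2/N$. Trades of herds $i\ge2$ do not raise it. Stationarity of the concave function $Y/(1+Y)$, which takes values in $[0,1]$, therefore gives

$$\Big\langle\frac{(s_1/N)Z^N}{(1+Y)^2}\Big\rangle\le1+\lambda.\tag{18}$$

By the Cauchy–Schwarz inequality, $Y\le K+(\eta_KZ^N)^{1/2}$. Suppose that $s_1\ge\delta N$, that the ratio in Eq. (18) is at most $L$, and that $\eta_K\le\delta/(4L)$. Then $Z^N\le4L(1+K)^2/\delta$. By Eqs. (7) and (18), the last two conditions hold with probability arbitrarily close to one if $L$, and then $K$, are large. So $Z<\infty$ on $\{g(v)>0\}$.

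Call a limiting state irregular if $g=0$ and $X=\infty$. We claim that a regular initial state almost surely leads to a regular final state. A regular initial state has $Z<\infty$. An irregular final state requires $\tau<t_g$, and then $M$ is bounded on $[0,\tau]$. It is thus enough to show that, for all constants $\bar Z,\bar M,t_1$, the event

$$\Omega=\Big\{Z<\bar Z,\quad \tau<t_1,\quad \sup_{t\le\tau}M(t)<\bar M,\quad X(\tau)=\infty\Big\}$$

has probability zero.

The run starts with $X^N(0)\le Z^N+1$. The drift of $X^N(t)$ is at most

$$3X^N(t)\sum_i\frac{s_i^2}{N}\le3X^N(t)\Big(\sum_{k\le K}kw_k^N(t)+\frac{X^N(t)}{K}\Big).$$

Stop the run when $X^N(t)>K$ or $\sum_{k\le K}kw_k^N(t)>\bar M$. The stopped process $e^{-3(\bar M+1)t}X^N(t)$ is a supermartingale. On $\Omega$, for large $N$, the run is stopped by the first condition before time $t_1$. Markov's inequality and Fatou's lemma give $\Pr(\Omega)\le(\bar Z+1)e^{3(\bar M+1)t_1}/K$. Letting $K\to\infty$ proves the claim.

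The initial and final states have the same law. Hence an irregular initial state almost surely leads to an irregular final state. But the final state has $g>0$ whenever $\tau>T$, an independent event of positive probability. Irregular states therefore have probability zero, which proves (17).

The exponent $3$ comes from one further stationary balance, written directly for the finite market. Define now

$$u=\frac1N\sum_is_i(1-e^{-xs_i}),\qquad A_j=\frac1N\sum_is_i^{j+1}e^{-xs_i},\qquad F=x\,\partial_x\ln u=\frac{xA_1}{u}.$$

Note that $u\ge1-e^{-x}$ and $0\le F\le1$. We compute the drift of $F$ at fixed $x$.

A merger of herds $i$ and $j$ multiplies $u$ by $1+\theta$, where

$$\theta=c_{ij}+c_{ji},\qquad c_{ij}=\frac{s_ie^{-xs_i}(1-e^{-xs_j})}{Nu}.$$

It changes $F$ by $x\theta_x-x\theta_x\theta/(1+\theta)$. Logarithmic differentiation shows that $x|\partial_xc_{ij}|\le\hat c_{ij}:=(1+xs_i)c_{ij}$. Also $\sum_{i,j}(s_is_j/N)c_{ij}=A_1$ when the diagonal terms are included. The mergers therefore contribute $-xA_2+\mathcal E$ to the drift, with

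$$|\mathcal E|\le\sum_i\frac{s_i^2}{N}\hat c_{ii}+2\sum_{i,j}\frac{s_is_j}{N}\hat c_{ij}^2\le\frac{6}{N^2u}\sum_is_i^3e^{-xs_i/2}.\tag{19}$$

Here we used $\sum_js_j(1-e^{-xs_j})^2\le Nu$ and $(1+y)e^{-y}\le\min(1,2e^{-y/2})$. Since $y^2e^{-y/2}/(1-e^{-y})$ is bounded, Eq. (19) implies $|\mathcal E|\le C/(Nx^2)$. From here on, $C$ denotes constants that depend only on $H$.

A trade of herd $i$ lowers $u$ by $d_i=s_i(e^{-x}-e^{-xs_i})/N$. We have $0\le d_i\le q_i:=s_i(1-e^{-xs_i})/N$, where $\sum_iq_i=u$ and $q_i\le u/2$ for $i\ge2$. The trade changes $F$ by

$$\Delta_i=\frac{(d_i-x\,\partial_xd_i)-(1-F)d_i}{u-d_i}.$$

The function $\phi(y)=1-(1+y)e^{-y}$ is increasing and at most $\min(1-e^{-y},y^2/2)$. In terms of it,

$$d_i-x\,\partial_xd_i=\frac{s_i}{N}\big(\phi(xs_i)-\phi(x)\big),\qquad 1-F=\frac{1}{Nu}\sum_i s_i\phi(xs_i).$$

It follows that

$$\sum_{i\ge2}|\Delta_i|\le\min\Big(4,\ \frac{xZ^N}{u}\big(x+2(1-F)\big)\Big),\qquad1-F\le\frac{x^2X^N}{2u}.\tag{20}$$

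With $D=\sum_i\Delta_i$ we have $|D|\le5$, and stationarity gives the exact relation

$$x\langle A_2\rangle=\lambda\langle D\rangle+\langle\mathcal E\rangle.\tag{21}$$

Let $x\to0$ with $Nx^2$ bounded away from zero, and consider the two alternatives in (17).

- In case (I), $xs_1\to\infty$, $u$ stays away from zero, and $F\to0$. After the largest herd trades, the third moment is at most $Z^N+1$, so the new value of $F$ tends to $1$ by Eq. (20). Hence $\Delta_1\to1$.
- In case (II), $F\to1$ both before and after that trade. Hence $\Delta_1\to0$.

In both cases Eq. (20) gives $\sum_{i\ge2}|\Delta_i|\to0$. Equation (19) gives $\mathcal E\to0$, because $Nu\to\infty$ and a macroscopic herd contributes an exponentially small term. By bounded convergence,

$$x\langle A_2(x)\rangle\to\lambda p.\tag{22}$$

It remains to convert Eq. (22) into a count of herds. Let $\mathcal N(s)=\langle\#\{i:s_i>s\}\rangle$. Equations (7) and (17) give

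$$\mathcal N(s)\to p\qquad\text{for }N^{3/4}\le s=o(N).\tag{23}$$

For intermediate sizes, let $1\le K\le N^{3/4}/2$ and $\Phi=\sum_{s_i\le N^{3/4}}\min(1,s_i/K)^3$. Multiply Eq. (21) by $Nx$ and integrate over $N^{-3/4}\le x\le1/K$. The left side becomes

$$\Big\langle\sum_i\int_{s_iN^{-3/4}}^{s_i/K}y^2e^{-y}\,dy\Big\rangle\ge\frac{\langle\Phi\rangle}{C}.$$

The term with $D$ is at most $CN/K^2$. For the term with $\mathcal E$, we insert $Nu\ge i\,s_i(1-e^{-xs_i})$ into Eq. (19) and obtain

$$\int Nx|\mathcal E|\,dx\le C\sum_i\frac1i\int_{s_iN^{-3/4}}^{s_i/K}e^{-y/4}\,dy\le C\Phi^{1/3}+C\sum_{s_i>N^{3/4}}e^{-s_i/(4N^{3/4})}.$$

The last step is Hölder's inequality, with $\sum_i i^{-3/2}<\infty$. The mean of the last sum tends to zero by Eqs. (7) and (17). Thus

$$\langle\Phi\rangle\le C\big(N/K^2+\langle\Phi^{1/3}\rangle\big)+o(1),\tag{24}$$

and Young's inequality gives $\langle\Phi\rangle\le C(N/K^2+1)$.

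For $K\le\sqrt N$ this bound is of order $N/K^2$. For $K\ge\sqrt N$ it shows that $\Phi^{1/3}$ is uniformly integrable, while (17) shows that $\Phi\to0$ almost surely. In that range $\langle\Phi^{1/3}\rangle\to0$ in Eq. (24). For every sequence $1\le K\le N^{3/4}$, using monotonicity above $N^{3/4}/2$, we conclude that

$$0\le\mathcal N(K)-\mathcal N(N^{3/4})\le CN/K^2+o(1).\tag{25}$$

If $\sqrt N\ll s\ll N$, Eqs. (23) and (25) give $\mathcal N(s)\to p$. If instead $s\to\infty$ with $s=O(\sqrt N)$, consider the measures

$$\nu_N=\frac1{Ns}\Big\langle\sum_is_i^3\,\delta_{s_i/s}\Big\rangle.$$

By Eq. (22), their Laplace transforms $\langle A_2(t/s)\rangle/s$ tend to $\lambda p/t$ for every $t>0$. Pointwise convergence of Laplace transforms implies vague convergence of the measures [14], so $\nu_N\to\lambda p\,dy$. For fixed $L>1$,

$$\mathcal N(s)-\mathcal N(Ls)=\frac{N}{s^2}\int_{(1,L]}y^{-3}\,\nu_N(dy)=\frac{N}{s^2}\Big(\frac{\lambda p}{2}(1-L^{-2})+o(1)\Big).$$

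We estimate $\mathcal N(Ls)$ by Eqs. (23) and (25), and let $L\to\infty$. Every sequence $s$ has a subsequence of one of these two types, and in either case

$$\mathcal N(s)=(1+o(1))\,p\Big(\frac{\lambda N}{2s^2}+1\Big).\tag{26}$$

Finally, put $m_0=\sum_kv_k/k$, a bounded continuous function of $v$. Equations (1) and (23) give $\kappa_N\to p/\langle m_0\rangle$ along our subsequence. By Eq. (6), $\lambda/(1+\lambda)\le\langle m_0\rangle\le1$. Equations (16) and (26) now yield Eqs. (4) and (5), which proves part (B).

The term $s^{-2}$ in Eq. (26) has a simple interpretation. In the Erdős–Rényi process, the density of clusters of size $k$ integrates over time to exactly $k^{-3}$, a fact related to Frieze's $\zeta(3)$ theorem [15]. Our market passes through gelation $\lambda p$ times per unit time, and each passage contributes this amount at large $k$. The market thus generates by itself the sweeping that was imposed in Ref. [7].

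Lastly, we treat the normalized returns. Given the state, the next step is a trade of size $k$ with probability $an_k/N$. It is a trade of size above $K$ with probability at most $1/K$. A fixed number of steps therefore changes each mass fraction by $o(1)$ in probability. Also $m_0>0$ almost surely, since $w(0)$ has unit mass and $w_k(t)\ge e^{-(k+\lambda)t}w_k(0)$.

In the limit, then, the successive returns are independent and symmetric given $v$, and $|R|=k$ has probability $v_k/(km_0)$. Their conditional variance is $\sigma^2=M(v)/m_0<\infty$. The central limit theorem, applied given $v$, shows that $(R_1+\dots+R_n)/\sqrt n$ tends in law to $\sigma$ times an independent standard Gaussian variable.

For $H\le1/8$ we have the constant $\sigma^2=\chi/(1-H)$. For $H>1/8$, property (b) gives $M(t)\sim1/(t_g-t)$ as $t\uparrow t_g$, and so

$$\langle\sigma^2\rangle\ge\langle M(v)\rangle=\Big\langle\int_0^\infty\lambda e^{-\lambda t}M(t)\,dt\Big\rangle=\infty.$$

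This proves part (C) and completes the proof of the theorem.

In summary, we have determined the return exponent of a closed herding market at every value of the herding parameter. The exponent is never below $3$, there is no exponential cutoff, and the single threshold $H^*=1/8$ marks both the onset of crashes and the loss of the Gaussian crossover. Above the threshold, about one trade in $N/\kappa_N$ is a macroscopic crash, and Eq. (5) says that the same number $\kappa_N$ fixes the amplitude of the power law.

Every exponent $\beta>3$ occurs at exactly one value, $H=(\beta-2)/(2(\beta-1)^2)$. The exponents $3.11$ and $3.36$ of Ref. [4] correspond to $H\approx0.1247$ and $0.1221$, just below the threshold. This is a comparison of exponents only. We have analyzed no market data, and our $H^*$ belongs to the present trading rule, so it is not a prediction of the value $2.33$ estimated in Ref. [4]. Two questions remain open: whether $\kappa_N$ converges, and how far Eq. (3) extends when $s$ grows with $N$.

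**REFERENCES**

[1] R. Cont and J.-P. Bouchaud, Macroeconomic Dynamics **4**, 170 (2000).

[2] V. M. Eguíluz and M. G. Zimmermann, Phys. Rev. Lett. **85**, 5659 (2000).

[3] R. D'Hulst and G. J. Rodgers, Int. J. Theor. Appl. Finance **3**, 609 (2000).

[4] K. Kim, S.-M. Yoon, J. S. Choi and H. Takayasu, *Herd Behaviors in Financial Markets*, arXiv preprint (May 2004).

[5] D. Zheng, P. M. Hui, K. F. Yip and N. F. Johnson, arXiv:cond-mat/0112501.

[6] G. J. Rodgers and D. Zheng, arXiv:cond-mat/0110176.

[7] D. Stauffer and D. Sornette, Physica A **271**, 496 (1999).

[8] B. Ráth and B. Tóth, Electron. J. Probab. **14**, 1290 (2009).

[9] B. Ráth, M. Szőke and D. Yeo, arXiv:2610.37320.

[10] B. T. Fagan, N. J. MacKay, D. O. Pushkin and A. J. Wood, arXiv:2102.07580; B. T. Fagan, N. J. MacKay and A. J. Wood, arXiv:2310.04226.

[11] D. S. Callaway, J. E. Hopcroft, J. M. Kleinberg, M. E. J. Newman and S. H. Strogatz, Phys. Rev. E **64**, 041902 (2001).

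[12] S. N. Dorogovtsev, J. F. F. Mendes and A. N. Samukhin, arXiv:cond-mat/0106141.

[13] R. Durrett, Discrete Math. Theor. Comput. Sci. Proc. **AC**, 95 (2003).

[14] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971), Secs. XIII.1 and XIII.5.

[15] A. M. Frieze, Discrete Appl. Math. **10**, 47 (1985).

**TABLE CAPTIONS**

Table 1. The three regimes of the stationary market.

| Herding parameter | Exponent $\beta$ | Fraction of trades that are macroscopic | Limit of normalized returns |
|---|---|---|---|
| $H<1/8$ | $1+\dfrac{1+\sqrt{1-8H}}{4H}$ | $o(1/N)$ | Gaussian |
| $H=1/8$ | $3$, with a factor $\ln^{-2}s$ | $o(1/N)$ | Gaussian |
| $H>1/8$ | $3$, for $1\ll s\ll\sqrt N$ | $\kappa_N/N$ | Gaussian mixture with infinite variance |
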